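\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pred}{\operatorname{Pred}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Lowering the exponent in the Ramsey number of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract:}
Let $R_k(C_{2\ell+1})$ be the $k$-color Ramsey number of the cycle of length $2\ell+1$. Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om proved that $R_k(C_{2\ell+1})\le k^{k/\ell}\e^{O_\ell(k)}$. Later refinements, due to Miyazaki, Mulrenin, Pohoata, and Zheng and to Huang, Yang, and Chen, change only the factor $\e^{O_\ell(k)}$. We show that the exponent $1/\ell$ is not optimal for long cycles. For all sufficiently large $k$ and all $\ell\ge24$,
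\[
R_k(C_{2\ell+1})\le(60\ell)^k\,k^{0.995k/(\ell-23)}+1 .
\]
For every fixed $\ell>4600$, this improves the earlier bounds by a factor $k^{\Omega_\ell(k)}$. The main step is a covering theorem: $k$ graphs cannot cover all pairs of a set if their balls of bounded radius are spread at density $k^{-0.995}$.
\end{quote}

\section{Introduction}

For a graph $H$, let $R_k(H)$ be the least $N$ for which every coloring of the edges of $K_N$ with $k$ colors has a monochromatic copy of $H$. For triangles, Schur's argument gives $R_k(C_3)=O(k!)$. A construction found by OpenAI in 2026 gives $R_k(C_3)\ge k^{k/3-o(k)}$; see~\cite{St}.

For longer odd cycles, the first general bounds are due to Bondy and Erd\H{o}s~\cite{BE} and Erd\H{o}s and Graham~\cite{EG}. Their lower bound $\ell2^k+1$ is exact when $\ell$ is large in terms of $k$, by a theorem of Jenssen and Skokan~\cite{JS}. We consider the opposite regime, in which $\ell$ is fixed and $k$ grows. Here Day and Johnson~\cite{DJ} improved the lower bound by an exponential factor, and Steiner~\cite{St} recently proved
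\[
R_k(C_{2\ell+1})\ge\bigl(\log^{(\ell-1)}k\bigr)^{k/3-o(k)},
\]
where $\log^{(j)}$ is the $j$-fold iterated logarithm.

In the other direction, Li~\cite{Li} and Lin and Chen~\cite{LC} obtained bounds of the form $\e^{O_\ell(k)}\sqrt{k!}$. Li also reached $\e^{O_\ell(k)}(k!)^{1/\ell}$ under a regularity assumption, and conjectured that $R_k(C_{2\ell+1})=o((k!)^{1/\ell})$. The exponent $1/\ell$ was first obtained unconditionally by Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om.

\begin{theorem}[Axenovich et al.~\cite{ACJMR}]\label{thm:A}
For all positive integers $k$ and $\ell$, we have $R_k(C_{2\ell+1})\le(4\ell-2)^kk^{k/\ell}+1$.
\end{theorem}

Miyazaki, Mulrenin, Pohoata, and Zheng~\cite{MMPZ} replaced $k^{k/\ell}$ by $(k!)^{1/\ell}$. Huang, Yang, and Chen then saved a further factor $2^{k-o(k)}$.

\begin{theorem}[Huang, Yang, and Chen~\cite{HYC}]\label{thm:H}
For fixed $\ell\ge2$, we have $R_k(C_{2\ell+1})\le(2\ell-1)^k(k!)^{1/\ell}\e^{o(k)}$.
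\end{theorem}

The logarithm of each of these three bounds is $(1/\ell+o(1))k\log k$. Huang, Yang, and Chen observe that their method cannot lower this leading term. We lower it for all sufficiently long cycles.

\vskip 2mm
We first fix two terms. An edge-coloring is \emph{$k$-local} if no vertex meets more than $k$ colors. It is \emph{$(\ell,\chi)$-colorable} if, in the graph formed by any one color, every ball of radius $\ell$ induces a subgraph of chromatic number at most $\chi$. Below, $k_0$ is an absolute constant.

\begin{theorem}\label{thm:local}
Let $k\ge k_0$, $\ell\ge24$, and $\chi\ge1$ be integers. If $K_N$ has a $k$-local, $(\ell,\chi)$-colorable edge-coloring, then
\[
N\le(15\chi)^k\,k^{0.995k/(\ell-23)}.
\]
\end{theorem}

Colorings without a monochromatic $C_{2\ell+1}$ are $(\ell,4\ell)$-colorable, so we obtain the following Ramsey bound.

\begin{theorem}\label{thm:ramsey}
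For all $k\ge k_0$ and $\ell\ge24$,
\[
R_k(C_{2\ell+1})\le(60\ell)^k\,k^{0.995k/(\ell-23)}+1.
\]
\end{theorem}

For long cycles it takes a simpler form.

\begin{theorem}\label{thm:asym}
For every fixed $\ell\ge10^4$ and all sufficiently large $k$, we have $R_k(C_{2\ell+1})\le k^{0.998k/\ell}$.
\end{theorem}

The proofs of Theorems~\ref{thm:A} and~\ref{thm:H} find a color of density at least $1/k$ by averaging, and grow a ball in that color. The exponent $1/\ell$ records the cost of growing from density $1/k$ to density $1$ in $\ell$ steps. We show, in effect, that a polynomially larger starting density is available. The argument has two parts.

The first part produces a \emph{spread measure}. We use the vertex weights of Axenovich et al.\ and pass to a subset of maximum weight. Deleting vertices according to the random balls of Linial and Saks~\cite{LS} cannot increase the weight. It follows that balls of bounded radius are small, and that few vertices lie in prescribed balls of many colors at once. This resembles the spread condition of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}, with balls in place of elements.

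The second part, which is the main one, shows that such graphs cannot cover all pairs. Suppose that balls have measure at most $m/k$, where $m=k^{1/200}$. If the colors were independent, a fraction $\e^{-O(m)}$ of the pairs would be uncovered. They are far from independent, and an additive error of $k^{-C}$ would swamp this quantity. We therefore write the indicator of an uncovered pair \emph{exactly} as an average of signed products over a small random sample of colors. Colors that can be predicted from the sample are always included, with weight one. We organize them into blocks and make the blocks nearly independent by changing the measure, in the spirit of correlation rounding~\cite{RT}. Finally, we estimate the signed product with small \emph{relative} error, using the density-restoring partitions of communication complexity~\cite{GLMWZ,GPW}.

Section~\ref{sec:prelim} collects standard facts and fixes the parameters. Section~\ref{sec:key} states the covering theorem and deduces Theorems~\ref{thm:local}--\ref{thm:asym} from it. The covering theorem is proved in Section~\ref{sec:proof}. In Section~\ref{sec:compare} we compare the bounds and say what remains open.

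\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and elementary facts}

Logarithms are natural, and $\log^+u=\max\{\log u,0\}$. Except where a subscript indicates otherwise, implied constants are absolute and $o(1)$ terms tend to zero uniformly as $k\to\infty$. For $F\subseteq[k]$, put $F_{<c}=\{a\in F:a<c\}$. A \emph{$p$-random} subset contains each element independently with probability $p$. Inequalities between measures are pointwise. We write $D(\cdot\|\cdot)$ for relative entropy.

Odd cycles enter only through the following result.

\begin{theorem}[Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS}]\label{thm:EFRS}
In a graph with no $C_{2\ell+1}$, for each $1\le i\le\ell$, the vertices at distance exactly $i$ from a given vertex induce a subgraph of chromatic number at most $2\ell-1$.
\end{theorem}

We use two standard probabilistic facts.

\begin{lemma}\label{lem:mart}
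Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_k$ be a filtration. Let $X_c\ge0$ be $\mathcal F_c$-measurable, let $\eta_c\ge0$ be $\mathcal F_{c-1}$-measurable, and suppose that $\E[X_c\mid\mathcal F_{c-1}]\le1+\eta_c$. If $\sum_c\eta_c\le C$ on an event $\mathcal E$, then $\E[\one_{\mathcal E}\prod_cX_c]\le\e^C$.
\end{lemma}

\begin{proof}
The partial products of the variables $X_c\e^{-\eta_c}$ form a nonnegative supermartingale.
\end{proof}

\begin{lemma}\label{lem:expand}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $g:2^{[k]}\to[0,1]$, and let $W$ be $\sigma$-random, where $0<\sigma<1$. There are real numbers $\alpha(S)$ such that
\[
\E g(W\cup P)=\sum_{S\subseteq P}\alpha(S)\quad\text{for all }P\subseteq[k],
\qquad
\sum_S\sigma^{|S|}\alpha(S)^2\le\E g(W).
\]
\item Let $g(\xi)$ be a function on a finite product probability space with coordinate set $J$. Then $g=\sum_{S\subseteq J}g_S$, where $g_S$ depends only on the coordinates in $S$ and has mean zero in each of them. If $I\subseteq J$ is $\zeta$-random, then
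\[
\sum_S\zeta^{|S|}\|g_S\|_2^2=\E_I\bigl\|\E[g\mid\xi_I]\bigr\|_2^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expand $g(W)=\sum_S\alpha(S)\prod_{a\in S}\frac{\one\{a\in W\}-\sigma}{1-\sigma}$ and use orthogonality. Part (ii) is the Efron--Stein decomposition~\cite[Chapter~8]{OD}, for which $\E[g\mid\xi_I]=\sum_{S\subseteq I}g_S$.
\end{proof}

\subsection{The parameters}

From now on $k$ is sufficiently large. Put $\lambda=\log k$ and $m=k^{1/200}$, and define
\begin{align*}
\rho&=m/k=m^{-199}, & t&=m\lambda^2, & d&=m^6, & f&=m^7\lambda^2,\\
n&=m^{13}, & \tau&=n/k=m^{-187}, & \eps&=\rho/\tau=m^{-12},\\
s&=m^{45}, & \sigma&=s/k, & \rho_0&=2s\rho=2m^{-154}.
\end{align*}
Here $\rho$ is the density of a ball, and events of probability $O(\e^{-t})$ will be negligible. The main sample of colors will have about $n$ elements, and an auxiliary sample will have about $s$ elements.

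\section{A key covering statement}\label{sec:key}

Let $G_1,\dots,G_k$ be graphs whose vertex sets are subsets of a finite set $V$. We call their indices \emph{colors}. Write $\dist_c$ for distance in $G_c$, and $B_c(v,r)$ for the set of vertices of $G_c$ within distance $r$ of $v$. This ball is empty if $v\notin V(G_c)$.

A \emph{list} is a set $\cL\subseteq[k]\times V$. For $y\in V$, put
\[
h_\cL(y)=\bigl|\{c: y\in B_c(v,24)\text{ for some }(c,v)\in\cL\}\bigr|.
\]
A probability measure $\mu$ with support $V$ is \emph{spread} if
\begin{equation}\label{eq:spread}
\E_{y\sim\mu}\,\e^{h_\cL(y)}\le\e^{\rho|\cL|}\qquad\text{for every list }\cL .
\end{equation}

\begin{theorem}\label{thm:cover}
If $k\ge k_0$ and there is a spread measure on $V$, then there are $x,y\in V$ such that $y\notin B_c(x,1)$ for every color $c$.
\end{theorem}

With $\rho<1/k$ this would follow from a union bound. The point is that it holds with $\rho=k^{-0.995}$.

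\subsection{Proofs of Theorems~\ref{thm:local}, \ref{thm:ramsey}, and~\ref{thm:asym}}

\begin{lemma}\label{lem:weight}
Let $k\ge k_0$, $\ell\ge24$, and $\kappa=\e\chi(2/\rho)^{1/(\ell-23)}$. If $K_N$ has an $(\ell,\chi)$-colorable edge-coloring with $k$ colors, then $N\le\kappa^k$.
\end{lemma}

\begin{proof}
Suppose that $N>\kappa^k$. For a vertex set $S$ and $y\in S$, let $d_S(y)$ be the number of colors meeting $y$ inside $S$. Put $w(S)=\sum_{y\in S}\kappa^{-d_S(y)}$, and choose $V$ maximizing $w$. Then $w(V)>1$, so $|V|\ge2$. Let $G_c$ be the graph of color $c$ on $V$ with its isolated vertices removed. Every pair $x,y\in V$, including $x=y$, satisfies $y\in B_c(x,1)$ for some $c$. By Theorem~\ref{thm:cover}, it suffices to show that $\mu(y)=\kappa^{-d_V(y)}/w(V)$ is spread.

Fix an ordered list $\cL$, and a proper $\chi$-coloring of $G_c[B_c(v,\ell)]$ for each $(c,v)\in\cL$. Put $q=\e\chi/\kappa$, so that $q^{\ell-23}=\rho/2$. Independently, choose a uniform index $i_c\in[\chi]$ for each color, and a radius $r_{c,v}$ for each entry of the list, with
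\[
\Pr(r_{c,v}=24+j)=(1-q)q^j\qquad(j\ge0).
\]
Say that $c$ \emph{reaches} $y$ if $y\in B_c(v,r_{c,v})$ for some entry $(c,v)$. The first such $v$ is the \emph{owner} of $y$ in color $c$.

If some radius exceeds $\ell+1$, set $S=\varnothing$. Otherwise, say that $c$ \emph{keeps} $y$ if its owner $v$ satisfies $\dist_c(v,y)<r_{c,v}$ and $y$ lies in class $i_c$ of the coloring of $B_c(v,\ell)$. Obtain $S$ from $V$ by deleting every vertex that some color reaches but does not keep.

If $c$ keeps $y$, then every $G_c$-neighbor of $y$ is reached, and its owner is no later than the owner of $y$. Two adjacent kept vertices would therefore have the same owner and the same class, which is impossible. Hence a vertex of $S$ loses every color that keeps it.

Define $X_c(y)=0$ if some radius of color $c$ exceeds $\ell+1$. Otherwise let $X_c(y)$ be $1$ if $c$ does not reach $y$, be $\kappa$ if $c$ keeps $y$, and be $0$ in the remaining case. We have shown that
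\[
1\ge\frac{w(S)}{w(V)}\ge\E_{y\sim\mu}\prod_cX_c(y).
\]
Let $\mathcal E_c$ be the event that all radii of color $c$ are at most $\ell$. Consider the outcomes in $\mathcal E_c$ in which $y$ is reached. Increasing the owner's radius by one preserves the owner, so this operation is injective. It multiplies the probability by $q$ and places $y$ strictly inside the owner's ball. Since $\kappa q/\chi=\e$,
\[
\E X_c(y)\ge\Pr(\mathcal E_c,\ y\text{ not reached})+\e\Pr(\mathcal E_c,\ y\text{ reached}).
\]
A color counted by $h_\cL(y)$ always reaches $y$. By independence between the colors,
\[
1\ge(1-\rho/2)^{|\cL|}\,\E_{y\sim\mu}\e^{h_\cL(y)}\ge\e^{-\rho|\cL|}\,\E_{y\sim\mu}\e^{h_\cL(y)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use the reduction of Truszczy\'nski and Tuza~\cite{TT}. Map the colors independently and uniformly to $[k]$, and retain the vertices whose incident colors have distinct images. Each vertex is retained with probability at least $k!/k^k\ge\e^{-k}$, so some outcome retains at least $\e^{-k}N$ vertices. On these vertices, each monochromatic component of the new coloring is monochromatic in the old one. Thus the new coloring is $(\ell,\chi)$-colorable. Lemma~\ref{lem:weight} gives $N\le(\e\kappa)^k$, and $\e\kappa\le15\chi k^{0.995/(\ell-23)}$.
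\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ramsey} and~\ref{thm:asym}]
Suppose that a coloring has no monochromatic $C_{2\ell+1}$. Apply Theorem~\ref{thm:EFRS} with one palette for the even layers of a ball and another for the odd layers. This shows that the coloring is $(\ell,4\ell)$-colorable, and Theorem~\ref{thm:ramsey} follows. For $\ell\ge10^4$ we have $0.995/(\ell-23)<0.9973/\ell$, which gives Theorem~\ref{thm:asym}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:proof}

Let $\mu$ be spread. A list with one entry shows that $\mu(B_c(v,24))\le\rho$. By Jensen's inequality, every probability measure $\nu\le\e^L\mu$ satisfies
\begin{equation}\label{eq:jensen}
\E_{y\sim\nu}h_\cL(y)\le\rho|\cL|+L.
\end{equation}
Throughout, $T\subseteq[k]$ is $\tau$-random and $W\subseteq[k]$ is $\sigma$-random, independently of each other and of all random vertices.

\subsection{Labels and heavy sets}

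For each color $c$, repeatedly choose a vertex $v$ for which $B_c(v,2)$ adds measure at least $k^{-2002}$ to the union of the balls chosen so far. Let $Z_c$ be the set of chosen vertices, and let $O_c$ be the complement of the final union. Then $|Z_c|\le k^{2002}$, and
\begin{equation}\label{eq:O}
\mu\bigl(O_c\cap B_c(v,2)\bigr)<k^{-2002}\qquad\text{for all }v.
\end{equation}
The \emph{label} $z_c(x)$ is a fixed member of $Z_c$ within distance $3$ of $x$, or the symbol $*$ if there is none. For $b\in Z_c$, put
\[
N_c(b,r)=\{x:z_c(x)\ne*,\ \dist_c(z_c(x),b)\le r\},
\]
and put $N_c(*,r)=\varnothing$. Note that $N_c(b,21)\subseteq B_c(b,24)$. Define
\[
A_c(x,y)=\one\{x\in N_c(z_c(y),7)\},\qquad M(x,y)=\prod_c\bigl(1-A_c(x,y)\bigr).
\]
When $A_c(x,y)=1$, we say that $x$ and $y$ \emph{conflict} in color $c$. This relation is symmetric. If $y\in B_c(x,1)$ and there is no conflict in color $c$, then $x$ or $y$ has label $*$. Therefore
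\begin{equation}\label{eq:light}
y\in B_c(x,1)\ \text{ and }\ M(x,y)=1\quad\Longrightarrow\quad y\in O_c .
\end{equation}

Let $\nu$ be a probability measure and let $\theta\ge2\rho$. For each $c$, repeatedly choose a set $N_c(b,21)$ that adds $\nu$-measure more than $\theta$ to the sets chosen so far, using a fixed rule. Call the final union the \emph{heavy set} $H_c(\nu,\theta)$. Membership in it depends only on the label in color $c$, and
\begin{equation}\label{eq:H1}
\nu\bigl(N_c(b,21)\setminus H_c(\nu,\theta)\bigr)\le\theta\qquad\text{for all }b.
\end{equation}
The chosen pairs $(c,b)$, over all colors, form the \emph{heavy list} $\cL$ of $(\nu,\theta)$. If $\nu\le\e^L\mu$, then~\eqref{eq:jensen} gives $\theta|\cL|\le\sum_c\nu(H_c(\nu,\theta))\le\rho|\cL|+L$. Hence
\begin{equation}\label{eq:H2}
|\cL|\le2L/\theta,\qquad\sum_c\nu\bigl(H_c(\nu,\theta)\bigr)\le2L.
\end{equation}

\subsection{Predictable colors}

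For $y\in V$ and $P\subseteq[k]$, let $\mu_{y,P}$ be $\mu$ conditioned on having the same labels as $y$ in all colors of $P$. With $y$ understood, define
\[
g_c^F(W)=\one\bigl\{y\in H_c(\mu_{y,W\cup F_{<c}},\rho_0)\bigr\}\qquad(F\subseteq[k]).
\]
Let $\Pred(y,T)$ be the set of colors $c$ with $\E_Wg_c^T(W)\ge1/10$. We call these colors \emph{predictable}. Whether $c$ is predictable depends only on $y$ and $T_{<c}$.

A family $\Sigma$ of subsets of $[k]$ is \emph{admissible} if its members have size at most $f$ and $|\Sigma|f\le2s$. Put $g_c^\Sigma=\max_{F\in\Sigma}g_c^F$, with $g_c^\Sigma=0$ for the empty family.

\begin{lemma}\label{lem:typical}
There is an absolute constant $C_1$ such that all $y$ outside a set of $\mu$-measure at most $1/k$ satisfy
\[
\sum_c\E_Wg_c^\Sigma(W)\le C_1\lambda\,(s+|\Sigma|f)\qquad\text{for every admissible }\Sigma.
\]
\end{lemma}

\begin{proof}
A \emph{record} of $y$ consists of a set $W$, an admissible family $\Sigma$, and the labels of $y$ on $W$ and on the members of $\Sigma$. Its length is $u=1+|W|+\sum_{F\in\Sigma}(|F|+1)$. There are $k^{O(u)}$ possible records of length $u$. A record determines the measures $\mu_{y,W\cup F_{<c}}$ with $F\in\Sigma$ and $c\in[k]$. There are at most $|\Sigma|(f+1)\le4s$ of them. Let $\cL$ be the union of their heavy lists at threshold $\rho_0$.

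By a union bound, together with~\eqref{eq:spread} and Markov's inequality, all $y$ outside a set of measure $1/k$ have two properties. First, for every $P$, the vertices sharing the labels of $y$ on $P$ have measure at least $k^{-O(|P|+1)}$. Second, $h_\cL(y)\le\rho|\cL|+O(u\lambda)$ for every record of $y$.

For such a vertex, \eqref{eq:H2} gives $|\cL|=O(su\lambda/\rho_0)=O(u\lambda/\rho)$. Hence $\sum_cg_c^\Sigma(W)\le h_\cL(y)=O(u\lambda)$. Now average over $W$.
\end{proof}

Call the vertices satisfying Lemma~\ref{lem:typical} \emph{typical}. The next lemma says that almost every predictable color either belongs to a fixed set or is accounted for by a single member of $T$.

\begin{lemma}\label{lem:closure}
For each typical $y$, there are a set $K(y)\subseteq[k]$ of size $O(\lambda s)$ and sets $\Gamma_y(a)\subseteq\{a+1,\dots,k\}$ of size at most $d$ with the following property. Put $\Gamma_y(T)=\bigcup_{a\in T}\Gamma_y(a)$ and
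\[
\Exc(y,T)=\Pred(y,T)\setminus\Bigl(K(y)\cup\bigl(\Gamma_y(T)\setminus T\bigr)\Bigr).
\]
Then $|\Exc(y,T)|\le m^7\lambda^4$ with probability at least $1-2\e^{-t}$ over $T$.
\end{lemma}

\begin{proof}
Choose an admissible $\Sigma$ maximizing $\sum_c\E g_c^\Sigma-2C_1\lambda f|\Sigma|$. The maximum is nonnegative, so Lemma~\ref{lem:typical} gives $|\Sigma|f\le s$ and $\sum_c\E g_c^\Sigma=O(\lambda s)$. In particular, one more set may be added to $\Sigma$. By maximality,
\begin{equation}\label{eq:key}
\sum_c\E\max\{g_c^F-g_c^\Sigma,0\}\le2C_1\lambda f\qquad\text{whenever }|F|\le f.
\end{equation}

Let $\alpha_c(S)$ be the coefficients of $g_c^\Sigma$ from Lemma~\ref{lem:expand}(i). Put $K(y)=\{c:\alpha_c(\varnothing)\ge1/100\}$, a set of size $O(\lambda s)$. Call $(a,c)$ an \emph{arc} if $a<c$ and $\alpha_c(\{a\})\ge1/100$. By the same lemma, there are $O(\lambda s/\sigma)=O(\lambda k)$ arcs. A color is \emph{long} if more than $d$ arcs leave it, so there are $O(\lambda k/d)$ long colors. Let $\Gamma_y(a)$ be empty if $a$ is long, and otherwise the set of all $c$ for which $(a,c)$ is an arc.

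By Chernoff's bound, with probability at least $1-\e^{-t}$ the set $T$ has at most $2n$ members and at most $f/2$ long members. Let $\mathcal B$ be the event that this holds and $|\Exc(y,T)|>m^7\lambda^4$. Suppose that $\Pr(\mathcal B)>\e^{-t}$.

Fix a value $F_0$ of the set of long members of $T$ under which $\mathcal B$ still has probability greater than $\e^{-t}$. Condition on this value and on $\mathcal B$. Choose a maximal set $F_1$ of non-long colors that lies in $T$ with conditional probability at least $(2\tau)^{|F_1|}$. That probability is at most $\e^t\tau^{|F_1|}$, so $|F_1|\le2t$. Condition also on $F_1\subseteq T$, and put $F=F_0\cup F_1$ and $T'=T\setminus F$. Then $|F|\le f$ and $|T'|\le2n$, the set $T'$ has no long member, and
\[
\Pr(S\subseteq T')\le(2\tau)^{|S|}\qquad\text{for all }S.
\]
We show that the conditional expectation of $|\Exc(y,T)|$ is $O(m^7\lambda^3)$, which is a contradiction.

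Put $r=2\tau/\sigma=2n/s$. For any real array $\beta(S)$ and $j\ge0$, Cauchy--Schwarz with weights $r^{|S|}$ gives
\begin{equation}\label{eq:CS}
\E\Bigl(\sum_{S\subseteq T',\,|S|\ge j}|\beta(S)|\Bigr)^2
\le\sum_{i\ge j}(2nr)^i\cdot\E\sum_{S\subseteq T'}r^{-|S|}\beta(S)^2
\le2\Bigl(\frac{4n^2}{s}\Bigr)^j\sum_S\sigma^{|S|}\beta(S)^2 .
\end{equation}
Let $\alpha'_c(S)$ be the coefficients of $\max\{g_c^F-g_c^\Sigma,0\}$. Suppose that $c$ is predictable and lies outside $K(y)\cup\Gamma_y(T)$. Since $g_c^T(W)=g_c^F(W\cup T'_{<c})$,
\[
\sum_{S\subseteq T'_{<c}}\bigl(\alpha_c(S)+\alpha'_c(S)\bigr)\ge\frac1{10}.
\]
Moreover, $\alpha_c(\varnothing)<1/100$, and $\alpha_c(\{a\})<1/100$ for all $a\in T'_{<c}$. If the positive terms $\alpha_c(\{a\})$ with $a\in T'_{<c}$ sum to at least $3/100$, their pairwise products therefore sum to at least $3\cdot10^{-4}$. So in every case one of
\[
\sum_{S\subseteq T'}|\alpha'_c(S)|,\qquad
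\sum_{S\subseteq T',\,|S|\ge2}|\alpha_c(S)|,\qquad
\sum_{\{a,a'\}\subseteq T',\ a\ne a'}|\alpha_c(\{a\})\alpha_c(\{a'\})|
\]
is at least $3\cdot10^{-4}$. Apply~\eqref{eq:CS} to these sums with $j=0,2,2$, respectively. By Lemma~\ref{lem:expand}(i), \eqref{eq:key}, and Markov's inequality, the expected number of such colors is
\[
O\bigl(\lambda f+(n^2/s)^2\lambda s\bigr)=O(m^7\lambda^3).
\]
Every other member of $\Exc(y,T)$ lies in $\Gamma_y(T)\cap T$. This set has expected size at most $f+2\tau fd+(2\tau)^2kd\le f+1$.
\end{proof}

\subsection{A signed sampling formula}

For typical $y$, define
\[
\widehat M(x,y,T)=\prod_{c\in K(y)\cup\Pred(y,T)\cup\Gamma_y(T)}\bigl(1-A_c(x,y)\bigr)\ \prod_{c\in T}\Bigl(1-\frac{A_c(x,y)}{\tau}\Bigr).
\]

\begin{lemma}\label{lem:sample}
Let $y$ be typical and let $p=1+1/(4\lambda)$. Then $\E_T\widehat M(x,y,T)=M(x,y)$ for all $x$, and $\E_{x\sim\mu,\,T}|\widehat M(x,y,T)|^p\le\e^m$.
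\end{lemma}

\begin{proof}
Reveal $T$ in increasing order. Whether $c$ occurs in the first product is determined by $T_{<c}$. If it does, its total contribution is $1-A_c$. Otherwise it contributes $1-A_c\one\{c\in T\}/\tau$. In both cases the conditional mean is $1-A_c$. The conditional $p$th absolute moment is $1$ when $A_c=0$, and at most $1+\tau^{1-p}\le1+\e^{1/4}\le\e$ when $A_c=1$. Finally, \eqref{eq:spread} applied to the labels of $y$ gives $\E_{x\sim\mu}\exp(\sum_cA_c(x,y))\le\e^{\rho k}=\e^m$.
\end{proof}

The \emph{block} of $y$ at color $a$ is
\[
\xi_a(y)=\bigl(z_a(y),\ \{(c,z_c(y)):c\in\Gamma_y(a)\}\bigr).
\]
Let $\Omega_a$ consist of all pairs whose first entry is a label of color $a$ and whose second entry is a set of at most $d$ labeled colors. Then $\log|\Omega_a|=O(d\lambda)$. For $\xi\in\Omega_a$, let $A_a(x,\xi)$ indicate that $x$ conflicts with the first entry. Let $A^+_a(x,\xi)$ indicate that $x$ conflicts with some member of the second entry. Put
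\[
\phi_a(x,\xi)=\bigl(1-A_a(x,\xi)/\tau\bigr)\bigl(1-A^+_a(x,\xi)\bigr).
\]
Factors $1-A_c$ may be repeated without effect, so
\begin{equation}\label{eq:factor}
\widehat M(x,y,T)=\prod_{c\in K(y)\cup\Exc(y,T)}\bigl(1-A_c(x,y)\bigr)\ \prod_{a\in T}\phi_a\bigl(x,\xi_a(y)\bigr).
\end{equation}

\subsection{Nearly independent blocks}

\begin{lemma}\label{lem:parts}
There are probability measures $\nu_i$ and weights $\gamma_i>0$ with $\sum_i\gamma_i\nu_i\le\mu$ and $\sum_i\gamma_i\ge2/3$. For each $\nu=\nu_i$, there are probability measures $\pi_a$ on $\Omega_a$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The vertices in the support of $\nu$ are typical, and have the same set $K(y)$ and the same labels on it.
\item For all $a$ and $b\in Z_a$, the $\pi_a$-probability that the first entry is within distance $21$ of $b$ is at most $3\rho$.
\item With probability $1-O(\e^{-t})$ over $y\sim\nu$ and $T$,
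\[
\nu\{y':\xi_a(y')=\xi_a(y)\text{ for all }a\in T\}\le\e^{m^7\lambda^4}\prod_{a\in T}\pi_a(\xi_a(y)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the restriction of $\mu$ to the typical vertices. While the remaining measure has mass at least $1/4$, we construct a measure $\nu$ and subtract its largest possible multiple. The support shrinks at every step, and the weights eventually sum to at least $3/4-1/k$.

Restrict the remaining measure to the most popular value of $K(y)$ and of the labels on it. Call the result $\mu'$; its mass is at least $\e^{-O(\lambda^2s)}$. Put $\delta=k^{-1/3}$, and choose probability measures $q_a$ on $\Omega_a$ maximizing
\[
Z(q)=\sum_y\mu'(y)\prod_aq_a(\xi_a(y))^\delta.
\]
Let $\nu(y)=\mu'(y)\prod_aq_a(\xi_a(y))^\delta/Z(q)$. Then (i) holds. Comparison with uniform measures $q_a$ shows that $\nu\le\e^\Lambda\mu$, where $\Lambda=O(k^{2/3}d\lambda)$.

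Let $\nu'\le\e^L\nu$ be a probability measure, and let $q'_a$ be the law of $\xi_a$ under $\nu'$. By maximality and Jensen's inequality,
\[
1\ge\E_\nu\prod_a\Bigl(\frac{q'_a(\xi_a)}{q_a(\xi_a)}\Bigr)^\delta\ge\exp\Bigl(-L+\delta\sum_aD(q'_a\|q_a)\Bigr).
\]
Thus $\sum_aD(q'_a\|q_a)\le L/\delta$. Taking $L=0$ shows that $q_a$ is the law of $\xi_a$ under $\nu$.

To define $\pi_a$, sample a block from $q_a$ and replace it by $(*,\varnothing)$ if its first entry is a label occurring in $H_a(\nu,2\rho)$. Then, with probability $\rho$, replace the result by a uniform member of $\Omega_a$. Property (ii) follows from~\eqref{eq:H1}.

Put $\Delta=\max_a\log(|\Omega_a|/\rho)=O(d\lambda)$ and $L=nd\lambda^2$. We always have $\log^+(q'_a/\pi_a)\le\Delta$. On blocks whose first entry is not replaced in the first step, $\pi_a\ge(1-\rho)q_a$. By Pinsker's inequality, $\E_{q'_a}\log^+(q'_a/q_a)\le D(q'_a\|q_a)+\sqrt{D(q'_a\|q_a)}$. Also, \eqref{eq:jensen} and~\eqref{eq:H2} give $\sum_a\nu'(H_a(\nu,2\rho))\le2\Lambda+L$. Consequently, for every $\nu'\le\e^L\nu$,
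\begin{equation}\label{eq:info}
\sum_a\E_{q'_a}\log^+\frac{q'_a}{\pi_a}\le2\rho k+\frac L\delta+\sqrt{\frac{kL}\delta}+\Delta(2\Lambda+L)\le k^{2/3}m^{13}.
\end{equation}

Now reveal $T$ in increasing order, together with the blocks of $y\sim\nu$ at its members. Let $\nu^{(a)}$ be $\nu$ conditioned on the blocks in $T_{<a}$. Let $\Delta_a$ be $\log^+$ of the ratio of the probabilities of $\xi_a(y)$ under $\nu^{(a)}$ and under $\pi_a$.

With probability $1-O(\e^{-t})$, we have $|T|\le2n$ and the left side of (iii) is at least $\e^{-L}$. Indeed, for $|T|\le2n$ there are only $\e^{O(nd\lambda)}$ possible sequences of blocks. On this event there are at most $2n+1$ distinct measures $\nu^{(a)}$, each at most $\e^L\nu$. By~\eqref{eq:info},
\[
\sum_a\tau\,\E_{\nu^{(a)}}\Delta_a\le\tau(2n+1)k^{2/3}m^{13}=o(1).
\]
Apply Lemma~\ref{lem:mart} to $X_a=\exp(\one\{a\in T\}\Delta_a/\Delta)$, using $\e^u\le1+2u$ on $[0,1]$. It follows that $\sum_{a\in T}\Delta_a\le t\Delta\le m^7\lambda^4$ with probability $1-O(\e^{-t})$. The chain rule gives (iii).
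\end{proof}

Fix an index $i$, with its measures $\pi_a$ and its common set $K=K(y)$. Let $X_i$ be the set of vertices $x$ that have no conflict with the common labels on $K$ and satisfy
\[
\sum_a\E_{\xi\sim\pi_a}A_a^+(x,\xi)\le\lambda dm.
\]
The sum has $\mu$-mean at most $kd\rho=dm$, and $\rho|K|=o(1)$. Hence $\mu(X_i)=1-o(1)$.

For $x\in X_i$, call $a$ \emph{special} if $\E_{\pi_a}A_a^+(x,\cdot)>\eps^2$. There are at most $\lambda m^{31}$ special colors. Define
\[
\omega_a(x)=\begin{cases}1,&a\text{ special},\\ \E_{\pi_a}\phi_a(x,\cdot),&\text{otherwise},\end{cases}
\qquad\omega(x)=\prod_a\omega_a(x)^\tau .
\]
By Lemma~\ref{lem:parts}(ii), we have $1-4\eps\le\omega_a(x)\le1$, and so $1/\omega(x)\le\e^{O(m)}$. These functions depend on $i$, which we suppress.

Finally, define a measure on tuples $(i,x,y,T)$ by
\[
\PP(i,x,y,T)=\gamma_i\,\one\{x\in X_i\}\,\mu(x)\,\nu_i(y)\Pr(T).
\]
Its total mass is at least $1/2$. Its marginal on $(x,y,T)$ is at most $\mu(x)\mu(y)\Pr(T)$.

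\subsection{The main estimate}

\begin{lemma}\label{lem:main}
We have $\int M/\omega\,d\PP\ge1/3$. Moreover, let $\cU$ be a partition of $V$ into at most $\e^t+1$ parts, let $Y_U\subseteq V$ for each $U\in\cU$, and put $\cR=\bigcup_UU\times Y_U$. Then
\[
\int_{(x,y)\in\cR}\frac M\omega\,d\PP=O\bigl(k^{2000}(\mu\otimes\mu)(\cR)+k^{-2}\bigr).
\]
\end{lemma}

We prove both assertions together; for the first, take $\cU=\{V\}$ and $Y_V=V$. By Lemma~\ref{lem:sample}, we may replace $M$ by $\widehat M$.

For $x\in U$, let $\mu^{(c)}$ be $\mu$ conditioned on $U$ and on the labels of $x$ in $T_{<c}$. Call $c\in T$ \emph{heavy at $x$} if $x\in H_c(\mu^{(c)},2\rho)$. Put
\[
\eta_c=\mu^{(c)}\bigl(H_c(\mu^{(c)},2\rho)\bigr),\qquad
r(x)=\frac{\prod_{a\in T}\omega_a(x)}{\omega(x)},\qquad\beta=\frac1{\lambda m^2}.
\]
For fixed $T$, revealing labels in increasing order and applying~\eqref{eq:H1} gives
\begin{equation}\label{eq:chain}
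\mu\bigl(x\in N_c(b_c,21)\text{ and $c$ is not heavy at $x$, for all }c\in S\ \big|\ U\bigr)\le(2\rho)^{|S|}
\end{equation}
for every $S\subseteq T$ and all labels $b_c$.

\begin{claim}\label{cl:pieces}
For each $i$, each $U$, and each $T$ with $|T|\le2n$, there are disjoint subsets of $U\cap X_i$, called \emph{$x$-pieces}, and disjoint subsets of $Y_U\cap\operatorname{supp}\nu_i$, called \emph{$y$-pieces}, with the properties below. The tuples with $(x,y)\in\cR$ that lie in no product of an $x$-piece and a $y$-piece have $\PP$-measure $O(\e^{-t})$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On every $x$-piece, $\sum_c\eta_c\le n^2\lambda^3$ and $r(x)=1+o(1)$. The sets of heavy and of special colors in $T$, and the labels in these colors, are constant on the piece.
\item Every $x$-piece has a set $F_X\subseteq T$ of size at most $m\lambda^5$ containing these colors. For each other $c\in F_X$, the piece lies in a single set $N_c(b_c,7)$. For $S\subseteq T\setminus F_X$ and any labels $b_c$, at most a $(4\rho)^{|S|}$ fraction of its $\mu$-measure lies in $\bigcap_{c\in S}N_c(b_c,7)$.
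\item On every $y$-piece, the set $\Exc(y,T)$ and the labels on it are constant, and $|\Exc(y,T)|\le m^7\lambda^4$.
\item Every $y$-piece has a set $F_Y\subseteq T$ of size at most $m^9\lambda^8$ on which its blocks are constant. For $S\subseteq T\setminus F_Y$, the law of $(\xi_a)_{a\in S}$ under $\nu_i$ conditioned on the piece is at most $(1+\beta)^{|S|}\bigotimes_{a\in S}\pi_a$.
\end{enumerate}
\end{claim}

\begin{proof}
We first discard several events of measure $O(\e^{-t})$, starting with $|T|>2n$. We may assume that the vertices of $U$ sharing the labels of $x$ on $T$ have $\mu$-measure at least $\e^{-n\lambda^2}$, since there are only $\e^{O(n\lambda)}$ such cells. There are at most $2n+1$ distinct measures $\mu^{(c)}$, so~\eqref{eq:H2} gives $\sum_c\eta_c\le n^2\lambda^3$.

Given the past, color $c$ is heavy with probability $\tau\eta_c$. Since $\tau n^2\lambda^3=o(1)$, Lemma~\ref{lem:mart} lets us assume that at most $t$ colors are heavy. Since $\tau\lambda m^{31}=o(1)$, we may also assume that at most $t$ members of $T$ are special. Next,
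\[
\log r(x)=\sum_a\bigl(\one\{a\in T\}-\tau\bigr)\log\omega_a(x)
\]
has independent centered terms, bounded by $5\eps$, and variance at most $25m^{-11}$. By Bernstein's inequality, we may assume that $|\log r(x)|\le1/m$. Finally, assume that $y$ satisfies the conclusions of Lemmas~\ref{lem:closure} and~\ref{lem:parts}(iii).

Sort the remaining $x\in U$ by their heavy colors, their special colors in $T$, and their labels in these colors. There are $\e^{O(t\lambda)}$ classes. While the remainder $X'$ of a class has $\mu(X'\mid U)\ge\e^{-t\lambda^2}$, choose a maximal set $F$ of other colors in $T$, with labels $b_c$, such that at least a $(4\rho)^{|F|}$ fraction of $X'$ lies in $\bigcap_{c\in F}N_c(b_c,7)$. Remove this intersection as a piece, and let $F_X$ be $F$ together with the heavy and special colors. Maximality gives the last assertion of (b). By~\eqref{eq:chain}, $2^{|F|}\le\e^{t\lambda^2}$, which bounds $|F_X|$. The vertices left over have conditional measure at most $\e^{-t}$.

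Similarly, sort the remaining $y\in Y_U$ by $\Exc(y,T)$ and the labels on it. There are $\e^{O(m^7\lambda^5)}$ classes. While the remainder $Y'$ of a class has $\nu_i(Y')\ge\e^{-m^7\lambda^6}$, choose a maximal $F_Y\subseteq T$, with blocks $(\xi_a)_{a\in F_Y}$, whose conditional probability in $Y'$ is at least $(1+\beta)^{|F_Y|}\prod_{a\in F_Y}\pi_a(\xi_a)$. Remove the vertices with these blocks as a piece. Maximality gives the domination in (d). Summing the inequality of Lemma~\ref{lem:parts}(iii) over the blocks outside $F_Y$ shows that $(1+\beta)^{|F_Y|}\le\e^{2m^7\lambda^6}$, which bounds $|F_Y|$. The vertices left over have measure at most $\e^{-t}$.
\end{proof}

By H\"older's inequality and Lemma~\ref{lem:sample}, the tuples omitted in Claim~\ref{cl:pieces} contribute at most
\begin{equation}\label{eq:omitted}
\e^{O(m)}\bigl(O(\e^{-t})\bigr)^{1/(4\lambda+1)}\le k^{-3}
\end{equation}
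to the integral of $|\widehat M|/\omega$. From now on we consider only the other tuples.

Fix an $x$-piece $X$ and a $y$-piece $Y$ belonging to the same $i,U,T$. For $c\in F_X$ and a label $b$, let $\widetilde A_c(b)$ indicate that $X$ meets $N_c(b,7)$. If $\widetilde A_c(b)=1$, then (a) and (b) imply that $X\subseteq N_c(b,21)$. If $c$ is heavy, then $\widetilde A_c(z_c(y))=A_c(x,y)$ for all $x\in X$. Define
\[
j=\bigl|\{c\in(F_X\cap F_Y)\setminus(K\cup\Exc(y,T)):\ \widetilde A_c(z_c(y))=1\}\bigr|.
\]
This number is constant on $X\times Y$. In the next claim, expectations are over $X\times Y$ with the normalized restriction of $\mu\otimes\nu_i$.

\begin{claim}\label{cl:pair}
We have $|\E[\widehat M/\omega]|=O(\tau^{-j})$. Moreover,
\[
\bigl|\E[\widehat M/\omega]-1\bigr|\le o(1)+O(\tau^{-j}-1)+3\Pr(\mathcal C),
\]
where $\mathcal C$ is the event that $x$ and $y$ conflict in some color of $\Exc(y,T)\cup\Gamma_y(T)$.
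\end{claim}

\begin{proof}
Put $I_1=F_X\setminus F_Y$, $I_2=F_Y\setminus F_X$, $J=T\setminus(F_X\cup F_Y)$, and $\psi_a=\phi_a/\omega_a$. There is no conflict in $K$, so~\eqref{eq:factor} gives
\[
\frac{\widehat M}\omega=\Psi\prod_{a\in J}\psi_a,\qquad
\Psi=r(x)\prod_{c\in\Exc(y,T)}(1-A_c)\prod_{a\in F_X\cup F_Y}\psi_a .
\]
On our pair of pieces, $\Psi$ is a function of $x$ and of the blocks $\xi_{I_1}$. Define
\[
v_1(\xi_{I_1})=\prod_{a\in I_1}(1+\widetilde A_a/\tau),\qquad v_2(x)=\prod_{a\in I_2}(1+A_a/\tau),
\]
where $\widetilde A_a$ is evaluated at the first entry of $\xi_a$. Since $\eps|F_X\cup F_Y|=o(1)$, the normalizing factors $\omega_a$ in $\Psi$ have product $1+o(1)$. Therefore
\begin{equation}\label{eq:Psi}
|\Psi|\le2\tau^{-j}v_1v_2 .
\end{equation}
By (b), $\E v_2\le(1+4\eps)^{|I_2|}=1+o(1)$. By Lemma~\ref{lem:parts}(ii), the mean of $v_1$ under $\bigotimes_{I_1}\pi_a$ is at most $(1+3\eps)^{|I_1|}=1+o(1)$. The same holds on $Y$, by (d) and $\beta|I_1|=o(1)$.

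If $\tau^{-j}v_1v_2=1$ and $\mathcal C$ fails, then $\Psi=1+o(1)$. If $\tau^{-j}v_1v_2>1$, then it is at least $2$. Thus
\[
|\Psi-1|\le o(1)+5(\tau^{-j}v_1v_2-1)+3\cdot\one_{\mathcal C}.
\]
In view of this inequality and~\eqref{eq:Psi}, it remains to prove that
\begin{equation}\label{eq:goal}
\E[\widehat M/\omega]=\E\Psi+O(\tau^{-j}\lambda^{-1/2}).
\end{equation}

Let $g$ be the density of $(\xi_{I_1},\xi_J)$ on $Y$ with respect to the product of the $\pi_a$. Fix $\xi_{I_1}$, and decompose $g(\xi_{I_1},\cdot)=\sum_{S\subseteq J}g_S$ as in Lemma~\ref{lem:expand}(ii). All norms and inner products below refer to the product measure. No color of $J$ is special, so $\E_{\pi_a}\psi_a(x,\cdot)=1$ for $a\in J$. Hence
\[
\Bigl\langle\prod_{a\in J}\psi_a,\ g\Bigr\rangle=g_\varnothing+\sum_{S\ne\varnothing}\ \prod_{a\in S}\omega_a^{-1}\Bigl\langle\prod_{a\in S}(\phi_a-1),\ g_S\Bigr\rangle .
\]
After multiplication by $\Psi$ and integration over $x$ and $\xi_{I_1}$, the term $g_\varnothing$ gives $\E\Psi$. We have $|\phi_a-1|\le A_a/\tau+A_a^+$. By~\eqref{eq:Psi} and the bound on the mean of $v_1$, the other terms contribute at most
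\begin{equation}\label{eq:rest}
3\tau^{-j}\max_{\xi_{I_1}}\sum_{S\ne\varnothing}2^{|S|}\|u_S\|_2\|g_S\|_2,
\qquad u_S(\xi_S)=\E_x\,v_2(x)\prod_{a\in S}\Bigl(\frac{A_a}\tau+A_a^+\Bigr).
\end{equation}

For a partition $S=S_1\cup S_2$, consider the function $\E_xv_2\prod_{a\in S_1}A_a\prod_{a\in S_2}A_a^+$ of $\xi_S$. By (b), it is at most $2(4\rho)^{|S_1|}$ everywhere. Since no color of $S_2$ is special, its mean is at most $2(4\rho)^{|S_1|}\eps^{2|S_2|}$. Its $L^2$ norm is therefore at most $2(4\rho)^{|S_1|}\eps^{|S_2|}$. Summing over the partitions gives $\|u_S\|_2\le2(5\eps)^{|S|}$.

Put $\zeta=\lambda m^2/n$. By (d), $\E[g\mid\xi_I]\le(1+\beta)^{|I_1|+|I|}$ for every $I\subseteq J$. Lemma~\ref{lem:expand}(ii) now gives
\[
\sum_S\zeta^{|S|}\|g_S\|_2^2\le(1+\beta)^{2|I_1|}(1+3\beta\zeta)^{2n}=O(1).
\]
On the other hand, $\eps^2/\zeta=1/(\lambda n)$, so
\[
\sum_{S\ne\varnothing}(100\eps^2/\zeta)^{|S|}\le\Bigl(1+\frac{100}{\lambda n}\Bigr)^{2n}-1=O(1/\lambda).
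\]
By Cauchy--Schwarz, \eqref{eq:rest} is $O(\tau^{-j}\lambda^{-1/2})$. This proves~\eqref{eq:goal}.
\end{proof}

Each color counted by $j$ can cost a factor $1/\tau$. The last claim shows that such colors are rare enough to pay for this.

\begin{claim}\label{cl:tail}
For every integer $J_0\ge0$, we have $\PP(j=J_0)=O\bigl((J_0+1)(\tau m^{-1/4})^{J_0}\bigr)$.
\end{claim}

\begin{proof}
Say that $c\in T$ has \emph{type 1} if it is not heavy at $x$ and $x\in N_c(z_c(y),21)$. Say that it has \emph{type 2} if it is heavy at $x$ and $A_c(x,y)=1$. Every color counted by $j$ has one of these types. None of these colors is predictable, because
\[
\Pred(y,T)\cap T\subseteq K\cup\Exc(y,T).
\]
Let $p(j_1,j_2)$ be the $\PP$-measure of the tuples for which $j$ counts exactly $j_1$ colors of type 1 and $j_2$ colors of type 2. We bound it in two ways.

First fix $i,U,T,y$. This determines $F_Y$, so~\eqref{eq:chain} and a union bound give
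\begin{equation}\label{eq:first}
p(j_1,j_2)\le(2\rho\,m^9\lambda^8)^{j_1}=(2\lambda^8\tau m^{-3})^{j_1}.
\end{equation}

For the second bound, take $x$ and $y$ independently from $\mu$, and fix $W$. Reveal the part $U$ containing $x$ and the labels of $y$ on $W$. Then reveal $T$ in increasing order, together with the labels of $x$ and $y$ at its members. Just before step $c$, the two vertices are conditionally independent, with laws $\mu^{(c)}$ and $\mu_{y,W\cup T_{<c}}$. Define
\[
X_c=1+\frac{\one\{c\text{ has type 1}\}}{m\tau}
+\frac{\one\{c\text{ has type 2}\}}{n^2\lambda^3\tau}\Bigl(1+\frac{1-g_c^T(W)}{\rho_0}\Bigr).
\]
By~\eqref{eq:H1} for $x$, type 1 has conditional probability at most $2\rho\tau$. Type 2 has conditional probability at most $\tau\eta_c$. By~\eqref{eq:H1} for $y$, the conditional probability of type 2 together with $g_c^T(W)=0$ is at most $\tau\eta_c\rho_0$. Hence the conditional mean of $X_c$ is at most
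\[
1+\frac{2\rho}m+\frac{2\eta_c}{n^2\lambda^3}.
\]
By Lemma~\ref{lem:mart}, the integral of $\prod_cX_c$ over the event $\sum_c\eta_c\le n^2\lambda^3$ is at most $\e^4$. This event does not depend on $W$, and it holds on the pieces.

Now average over $W$. A color that is not predictable has $\E_W(1-g_c^T(W))\ge0.9$. By Jensen's inequality, every tuple counted by $p(j_1,j_2)$ satisfies
\[
\E_W\prod_cX_c\ge(m\tau)^{-j_1}\bigl(n^2\lambda^3\tau\rho_0^{0.9}\bigr)^{-j_2}.
\]
Since $n^2\lambda^3\rho_0^{0.9}\le m^{-112}$, we obtain
\begin{equation}\label{eq:second}
p(j_1,j_2)\le\e^4(m\tau)^{j_1}(\tau m^{-112})^{j_2}.
\end{equation}
Take the geometric mean of~\eqref{eq:first} and~\eqref{eq:second} with weights $1/3$ and $2/3$. Using $\tau=m^{-187}$, this gives
\[
p(j_1,j_2)\le\e^4(\tau m^{-1/4})^{j_1}(\tau m^{-12})^{j_2}.
\]
Sum over $j_1+j_2=J_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
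By Claim~\ref{cl:tail},
\[
\int(\tau^{-j}-1)\,d\PP=o(1),\qquad\int_{j>2000}\tau^{-j}\,d\PP=O(m^{-500})=O(k^{-2}).
\]
On the remaining tuples, $\tau^{-j}\le k^{2000}$. The first assertion of Claim~\ref{cl:pair}, together with~\eqref{eq:omitted}, gives the stated upper bound.

For the lower bound, take $\cR=V\times V$. The event $\mathcal C$ has $\PP$-measure at most $\rho(m^7\lambda^4+2nd)=o(1)$ on the pieces. By the second assertion of Claim~\ref{cl:pair} and~\eqref{eq:omitted}, the integral of $M/\omega$ differs by $o(1)$ from the total mass of $\PP$, which is at least $1/2$.
\end{proof}

\subsection{Completion of the proof}

Suppose that every pair $x,y\in V$ satisfies $y\in B_c(x,1)$ for some $c$.

Fix a color $c$. Repeatedly remove from $V$ a set $U$ of measure at least $\e^{-t}$ contained in some ball $B_c(v,1)$, and put $Y_U=O_c\cap B_c(v,2)$. At most $\e^t$ sets are removed. Let $U_0$ be the remainder, and put $Y_{U_0}=\varnothing$. Let $\cR_c=\bigcup_UU\times Y_U$. By~\eqref{eq:O}, we have $(\mu\otimes\mu)(\cR_c)\le k^{-2002}$, so Lemma~\ref{lem:main} gives
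\[
\int_{\cR_c}\frac M\omega\,d\PP=O(k^{-2}).
\]
By~\eqref{eq:light}, a pair with $y\in B_c(x,1)$ and $M(x,y)=1$ either lies in $\cR_c$ or has $x\in U_0\cap B_c(y,1)$. For every $y$, the latter set has measure less than $\e^{-t}$. Since $1/\omega\le\e^{O(m)}$, summing over the colors yields
\[
\frac13\le\int\frac M\omega\,d\PP\le k\bigl(O(k^{-2})+\e^{O(m)-t}\bigr)=o(1).
\]
This contradiction proves Theorem~\ref{thm:cover}. \qed

\section{Comparison with the recent bounds}\label{sec:compare}

Fix $\ell\ge24$. Let $U_{\rm new}$ be the bound of Theorem~\ref{thm:ramsey}, and let $U_{\rm old}$ be any of the bounds in~\cite{ACJMR,MMPZ,HYC}. Stirling's formula gives
\[
\log\frac{U_{\rm old}}{U_{\rm new}}=\frac{\ell-4600}{200\,\ell(\ell-23)}\,k\log k+O_\ell(k).
\]
For $\ell>4600$, the saving is thus a fixed power of $k!$, whereas the three earlier bounds differ from one another by exponential factors. In particular, Li's conjecture holds for these $\ell$ in the stronger form $R_k(C_{2\ell+1})\le(k!)^{1/\ell-c_\ell}$, for some $c_\ell>0$ and all large $k$.

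The same saving applies to generalized Schur numbers. Suppose that a $k$-coloring of $[N]$ has no monochromatic solution of $x_1+\dots+x_{\ell+1}=y_1+\dots+y_\ell$. Miyazaki et al.~\cite[Section~3]{MMPZ} show that coloring each pair by its difference gives an $(\ell,2\ell+1)$-colorable edge-coloring of $K_N$. They deduce $N\le(2\ell+1)^k(k!)^{1/\ell}$. For $k\ge k_0$ and $\ell\ge24$, Theorem~\ref{thm:local} gives $N\le(30\ell+15)^kk^{0.995k/(\ell-23)}$.

Our bound is not an improvement for $\ell\le4600$, and we have not optimized the constants. It also remains far from Steiner's lower bound, and we do not determine whether $R_k(C_{2\ell+1})=k^{o(k)}$ for some fixed $\ell$. The proof of Lemma~\ref{lem:weight} works for every $0<\rho\le1$. Hence, if Theorem~\ref{thm:cover} holds with $\rho=k^{-\alpha}$ for every fixed $\alpha>0$, then $R_k(C_{2\ell+1})=k^{o(k)}$ for every fixed $\ell\ge24$. We have established the case $\alpha=0.995$.

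\end{document}
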